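\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\varrho_\ep}
\newcommand{\se}{\sigma_\ep}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vc{u}_\ep}
\newcommand{\Ee}{\vc{E}_\ep}
\newcommand{\me}{\vc{m}_\ep}
\newcommand{\ve}{\vc{v}_\ep}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\tn}[1]{\mathbb{#1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\dt}{\,{\rm d}t}
\newcommand{\bProof}{\noindent{\bf Proof: }}
\newcommand{\qed}{\par\rightline{Q.E.D.}\bigskip}

\begin{document}

\title{Quasineutral limit of compressible viscous plasmas with a general doping profile and ill-prepared data}
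\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider global weak solutions of the Navier-Stokes-Poisson system on the three-dimensional torus, with a positive Lipschitz doping profile and ill-prepared initial data, as the Debye length $\ep$ tends to zero. For any adiabatic exponent $\gamma>3/2$, the velocities converge strongly outside the plateaus of the profile: an inhomogeneous background destroys the plasma oscillations. If $\gamma>3$ and the initial densities converge strongly, the limit is a weak solution of the anelastic Navier-Stokes system on any time interval, with no defect stress, whether or not the profile has plateaus. The proof combines spectral analysis of the plasma wave propagator with a coercivity estimate for the electric field at the Debye scale.
\end{abstract}

\section{Introduction}\label{i}

On scales much larger than the Debye length, the electron density in a plasma or a semiconductor is expected to match the density of the fixed background charge, called the \emph{doping profile}. The mathematical study of this \emph{quasineutral limit} goes back to Grenier \cite{Gre} and Brenier \cite{Bre}, and most of it concerns a constant background. In a semiconductor device, however, the background varies by design. The aim of this paper is to perform the limit for a viscous electron fluid with a \emph{general} doping profile, for large and ill-prepared data, and globally in time.

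We use the \emph{Navier-Stokes-Poisson system}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Grad p(\vr)=\Div\tn{S}(\Grad\vu)+\vr\Grad\Phi,\label{i2}\\
\ep^2\Delta\Phi=\vr-b,\label{i3}
\end{gather}
with the viscous stress
\[
\tn{S}(\Grad\vu)=\mu\Big(\Grad\vu+\Grad^t\vu-\frac23\Div\vu\,\tn{I}\Big)+\eta\,\Div\vu\,\tn{I},\quad \mu>0,\ \eta\ge0 .
\]
Here $\vr$ is the density, $\vu$ the velocity, $\Phi$ the electric potential (of zero mean), $b=b(x)$ the doping profile, and $\ep$ the Debye length. The boundary conditions are periodic, $x\in\Omega=(\mathbb{R}/\mathbb{Z})^3$. Formally, $\vr\to b$ as $\ep\to0$, and the limit velocity solves the \emph{anelastic} system
\begin{equation}\label{i4}
\Div(b\vc{U})=0,\qquad \partial_t(b\vc{U})+\Div(b\vc{U}\otimes\vc{U})+b\Grad\Pi=\Div\tn{S}(\Grad\vc{U}),
\end{equation}
which also arises in the low Mach number limit of stratified fluids, see Masmoudi \cite{Mas}.

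Ill-prepared data excite plasma oscillations of frequency $1/\ep$. For $b\equiv1$, all these oscillations have the same frequency and can be filtered out explicitly. In this way, Wang and Jiang \cite{WJ} and Ju, Li, and Wang \cite{JLW} obtained convergence of weak solutions on the life span of a regular solution of the target system; see also Ju, Li, and Li \cite{JLL}. The limit of global weak solutions was studied by Donatelli and Marcati \cite{DM}, for $b\equiv1$ in the whole space. Their limit momentum equation contains an additional stress, given by a microlocal defect measure of the electric field. For nonconstant $b$, the results known to us require well-prepared data and smooth solutions, see Peng and Wang \cite{PW}. To our knowledge, the ill-prepared problem with nonconstant $b$ has been open, as has the question whether the defect stress really occurs.

To describe the obstacles, set $\vc{E}=\ep\Grad\Phi$ and let $\vc{Q}$ be the orthogonal projection onto gradients. Then (\ref{i1} - \ref{i3}) gives
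\begin{gather}
\ep\partial_t\vc{E}+\vc{Q}[\vr\vu]=0,\label{i5}\\
\ep\partial_t(\vr\vu)-b\vc{E}=\ep\,\Div\Big(\tn{S}+\tn{M}(\vc{E})-\vr\vu\otimes\vu-p(\vr)\tn{I}\Big),\label{i6}
\end{gather}
where $\tn{M}(\vc{E})=\vc{E}\otimes\vc{E}-\frac12|\vc{E}|^2\tn{I}$ is the Maxwell stress. To leading order, $\ep^2\partial_t^2\vc{E}+\cL\vc{E}=0$, with the \emph{plasma operator} $\cL\vc{E}=\vc{Q}[b\vc{E}]$. The energy bounds $p(\vr)$ and $\tn{M}(\vc{E})$ in $L^1$ only. Hence there are two issues:
\begin{itemize}
\item the oscillations in time generated by $\cL$, for which no explicit formula is available;
\item oscillations and concentrations of $\vr$ and $\vc{E}$ in space, which are invisible in the linear equation.
\end{itemize}

For the first issue, we study the spectrum of the wave propagator, following Feireisl, Karper, Kreml, and Stebel \cite{FKKS} (see also \cite{EF}), who treated the low Mach number limit on exterior domains. There, the decay of fast waves, averaged in time, is read off from the \emph{spectral measures} of their propagator. Our domain is compact, so no wave can escape. Nevertheless, $\cL$ has continuous spectrum when $b$ varies, as observed for cold plasmas by Barston \cite{Bar}. The waves escape to small scales, where viscosity removes them. We show that the atoms of the spectral measures come only from the plateaus of $b$, and that there the Reynolds and Maxwell stresses cancel. The spectral information is transferred to the nonlinear problem by means of trace class operators, as in M\'etivier and Schochet \cite{MS}.

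For the second issue, we use the effective viscous flux argument of Lions \cite{Lio}. It controls the electric field only with the weight $\vr$, which may vanish. The weight is removed by a coercivity inequality for the Coulomb field. This second step is the only reason for the restriction $\gamma>3$. For $3/2<\gamma\le3$ we prove strong convergence of the velocities, but we identify the limit equation only under an additional bound on the densities.

The paper is arranged as follows. Section \ref{m} contains the hypotheses and the main result, and Section \ref{ub} the consequences of the energy inequality. In Section \ref{ae}, we write down the wave equation and deal with the slow part of the velocity. The spectral analysis is carried out in Section \ref{sa}, and the estimates at the Debye scale in Section \ref{de}. In Section \ref{co}, we pass to the limit and discuss sharpness.

\section{Preliminaries and main result}\label{m}

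The pressure is assumed to satisfy
\begin{equation}\label{m1}
p\in C[0,\infty)\cap C^1(0,\infty),\quad p(0)=0,\quad p'>0,\quad \lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}=p_\infty>0,
\end{equation}
with $\gamma>3/2$. We set $P(\vr)=\vr\int_1^\vr p(z)z^{-2}\,{\rm d}z$ and
\[
\sigma=\vr-b,\qquad W=\ep^2\Phi,\qquad\mbox{so that}\quad \Delta W=\sigma,\quad \Grad W=\ep\vc{E}.
\]
The initial data $\vr_{0,\ep}\ge0$, $\vu_{0,\ep}$ have the total mass of $b$ and bounded energy,
\begin{equation}\label{m2}
\int_\Omega\vr_{0,\ep}=\int_\Omega b,\qquad
e_{0,\ep}\equiv\int_\Omega\Big(\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+P(\vr_{0,\ep})+\frac12|\vc{E}_{0,\ep}|^2\Big)\le c,
\end{equation}
where $\vc{E}_{0,\ep}$ is determined by $\vr_{0,\ep}$ through (\ref{i3}). For example, one may take $\vr_{0,\ep}=b+\ep r_0$ and $\vu_{0,\ep}=\vu_0$, for any $r_0\in L^\infty$ of zero mean and any $\vu_0\in L^2$.

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Omega)$, and $\iint$ for the integral over $(0,T)\times\Omega$, where $T>0$ is arbitrary. The symbol $J_h$ stands for convolution in $x$ with a smooth, even, nonnegative kernel of integral one, supported in $\{|x|<h\}$, $h<1/2$. The constants $c$ are independent of $\ep$ and $h$, while $c_h$ may depend on $h$.

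\subsection{Weak solutions}

A pair $\vr,\vu$ is called a \emph{weak solution} if it has the following properties.
\begin{itemize}
\item $\vr\ge0$, $\vu\in L^2(0,T;W^{1,2})$, and $\vr$, $\vr\vu$ are weakly continuous on $[0,T]$ with values in $L^\gamma$, $L^{2\gamma/(\gamma+1)}$, respectively, with initial values $\vr_{0,\ep}$, $\vr_{0,\ep}\vu_{0,\ep}$.
\item Equations (\ref{i1}), (\ref{i3}) hold in the sense of distributions.
\item For all $\varphi\in C^\infty([0,T]\times\Omega;\mathbb{R}^3)$,
\begin{equation}\label{m3}
\Big[\int_\Omega\vr\vu\cdot\varphi\Big]_{t=0}^{t=T}=\iint\Big(\vr\vu\cdot\partial_t\varphi+\big(\vr\vu\otimes\vu+p(\vr)\tn{I}-\tn{S}\big):\Grad\varphi+\vr\Grad\Phi\cdot\varphi\Big).
\end{equation}
\item For a.a. $\tau\in(0,T)$,
\begin{equation}\label{m4}
\int_\Omega\Big(\frac12\vr|\vu|^2+P(\vr)+\frac12|\vc{E}|^2\Big)(\tau)+\int_0^\tau\!\!\int_\Omega\tn{S}(\Grad\vu):\Grad\vu\le e_{0,\ep}.
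\end{equation}
\end{itemize}
All fluxes in (\ref{m3}) are integrable, so Lipschitz test functions are admissible as well. If $\vr\in L^\infty(0,T;L^2)$, the regularization lemma of DiPerna and Lions \cite{DL} (see also \cite{Lio}) yields
\begin{equation}\label{m5}
\int_\Omega\vr\log\vr\,(\tau)+\int_0^\tau\!\!\int_\Omega\vr\,\Div\vu=\int_\Omega\vr_{0,\ep}\log\vr_{0,\ep}\quad\mbox{for all}\ \tau\in[0,T].
\end{equation}

\subsection{Admissible doping profiles}

The only hypothesis on the profile is
\begin{equation}\label{m6}
b\in W^{1,\infty}(\Omega),\qquad b\ge\underline b>0 .
\end{equation}
At most countably many level sets of $b$ have positive Lebesgue measure. We call them \emph{plateaus} and denote their union by $\cF$. The gradient of a Lipschitz function vanishes a.e. on each of its level sets, whence
\begin{equation}\label{m7}
\Grad b=0\quad\mbox{a.e. on}\ \cF .
\end{equation}
The set $\cF$ is empty if, for instance, $b$ is a Morse function or a nonconstant real analytic function. If $b$ is constant, $\cF=\Omega$.

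\subsection{Main result}

A field $\vc{U}\in L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ is a \emph{weak solution of} (\ref{i4}) with the data $\vu_0$ if $\Div(b\vc{U})=0$ and
\begin{equation}\label{m8}
\iint\Big(b\vc{U}\cdot\partial_t\varphi+\big(b\vc{U}\otimes\vc{U}-\tn{S}(\Grad\vc{U})\big):\Grad\varphi\Big)=-\int_\Omega b\vu_0\cdot\varphi(0,\cdot)
\end{equation}
for all $\varphi=\xi/b$, where $\xi\in C_c^\infty([0,T)\times\Omega;\mathbb{R}^3)$, $\Div\xi=0$.

\begin{Theorem}\label{T}
Assume (\ref{m1}) with $\gamma>3/2$, and (\ref{m6}). Let $\{\vre,\vue\}_{\ep>0}$ be weak solutions of (\ref{i1} - \ref{i3}) whose data satisfy (\ref{m2}) and $\vr_{0,\ep}\vu_{0,\ep}\to b\vu_0$ weakly in $L^1(\Omega)$.

{\rm (i)} Along a subsequence, $\vue\to\vc{U}$ weakly in $L^2(0,T;W^{1,2})$, where $\Div(b\vc{U})=0$, and
\begin{equation}\label{mm1}
\vue\to\vc{U}\quad\mbox{strongly in}\ L^2\big((0,T)\times(\Omega\setminus\cF)\big).
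\end{equation}

{\rm (ii)} Suppose, in addition, that $\gamma>3$ and
\begin{equation}\label{mm2}
\vr_{0,\ep}\to b\quad\mbox{in}\ L^1(\Omega).
\end{equation}
Then
\begin{gather}
\vre\to b\quad\mbox{in}\ L^{\gamma+1}((0,T)\times\Omega),\label{mm3}\\
\ep\Grad\Phi_\ep\to0\quad\mbox{in}\ L^2\big((0,T)\times(\Omega\setminus\cF)\big),\label{mm4}
\end{gather}
and $\vc{U}$ is a weak solution of (\ref{i4}) in $(0,T)\times\Omega$ with the data $\vu_0$.

In {\rm (ii)}, the condition $\gamma>3$ may be replaced by its consequence
\begin{equation}\label{mm5}
\sup_{\ep>0}\ \sup_{t\in[0,T]}\|\vre(t)\|_q<\infty\quad\mbox{for some}\ q>3 .
\end{equation}
\end{Theorem}

For $b\equiv1$, part (ii) says that $\vc{U}$ solves the incompressible Navier-Stokes equations, so the periodic analogue of the defect stress in \cite{DM} exerts no force. Note that $\gamma$ restricts only the growth of $p$ at infinity. In Section \ref{sh} we show that strong convergence may fail on a plateau, and that (\ref{mm2}) is necessary for (\ref{mm3}). Weak solutions for fixed $\ep$ are provided by the theory of Lions \cite{Lio} and of Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP}; for the coupling with the Poisson equation see Donatelli \cite{Don}. Theorem \ref{T} applies to any weak solutions, however they are constructed.

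\section{Uniform bounds}\label{ub}

\subsection{Energy bounds}

By (\ref{m1}), (\ref{m2}), (\ref{m4}), and weak continuity in time,
\begin{equation}\label{ub1}
\sup_{t\in[0,T]}\Big(\|\vre\|_\gamma+\|p(\vre)\|_1+\|\vre\vue\|_1+\|\Ee\|_2\Big)+\mathop{\rm ess\,sup}_{t\in(0,T)}\int_\Omega\vre|\vue|^2\le c .
\end{equation}
On the torus, $\int_\Omega\tn{S}(\Grad\vu):\Grad\vu\ge\mu\|\Grad\vu\|_2^2$. Moreover, the mean value $\overline{\vu}_\ep$ of $\vue$ satisfies
\[
|\overline{\vu}_\ep|\int_\Omega b\le\|\vre\vue\|_1+\|\vre\|_{6/5}\|\vue-\overline{\vu}_\ep\|_6\le c\,(1+\|\Grad\vue\|_2).
\]
Therefore
\begin{equation}\label{ub2}
\|\vue\|_{L^2(0,T;W^{1,2})}\le c .
\end{equation}
Since $\se=\ep\,\Div\Ee$, we have
\begin{equation}\label{ub3}
\Big|\int_\Omega\se g\Big|\le c\,\ep\|\Grad g\|_2,\qquad
\Big|\int_\Omega\se\vue\cdot\varphi\Big|\le c\,\ep\|\vue\|_{W^{1,2}}\|\varphi\|_{W^{1,\infty}} .
\end{equation}

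\subsection{Convergence}

From now on, $\ep$ runs through a sequence along which
\begin{equation}\label{ub4}
\vue\to\vc{U}\quad\mbox{weakly in}\ L^2(0,T;W^{1,2}).
\end{equation}
By (\ref{ub3}), $\vre\to b$ and $\vre\vue\to b\vc{U}$ in the sense of distributions, so (\ref{i1}) yields $\Div(b\vc{U})=0$. Letting $\ep\to0$ in
\[
\Big|\iint\vre\vue\cdot\varphi\Big|\le c\int_0^T\Big(\int_\Omega\vre|\varphi|^2\Big)^{1/2}\dt
\]
for smooth $\varphi$, we find $\vc{U}\in L^\infty(0,T;L^2)$.

\section{The equation of plasma oscillations}\label{ae}

\subsection{Weak formulation}

Let $\cG=\{\Grad\psi\ |\ \psi\in W^{1,2}(\Omega)\}$, a closed subspace of $L^2$. As $\Ee$ is a gradient and belongs to $W^{1,\gamma}\subset L^3$, we have $\se\Ee=\ep\,\Div\tn{M}(\Ee)$, that is,
\begin{equation}\label{ae1}
\int_\Omega\se\Ee\cdot\varphi=-\ep\int_\Omega\tn{M}(\Ee):\Grad\varphi .
\end{equation}
Hence the weak form of (\ref{i5}), (\ref{i6}) is the following. For Lipschitz fields $\varphi=\varphi(x)$,
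\begin{gather}
\ep\frac{\rm d}{{\rm d}t}\langle\Ee,\varphi\rangle=-\int_\Omega\vre\vue\cdot\varphi\quad\mbox{if}\ \varphi\in\cG,\label{ae2}\\
\ep\frac{\rm d}{{\rm d}t}\int_\Omega\vre\vue\cdot\varphi=\langle\Ee,b\varphi\rangle+\ep R_\ep[\varphi],\label{ae3}
\end{gather}
where
\[
R_\ep[\varphi]=\int_\Omega\Big(\vre\vue\otimes\vue+p(\vre)\tn{I}-\tn{S}(\Grad\vue)-\tn{M}(\Ee)\Big):\Grad\varphi .
\]
By (\ref{ub1}), (\ref{ub2}),
\begin{equation}\label{ae4}
\|R_\ep[\varphi]\|_{L^2(0,T)}\le c\|\Grad\varphi\|_\infty .
\end{equation}

\subsection{Weighted Helmholtz decomposition}

The operator $\cL\vc{f}=\vc{Q}[b\vc{f}]$ is bounded and self-adjoint on $\cG$, and $\cL\ge\underline b$. Put
\begin{equation}\label{ae5}
\me=\vc{Q}[b\vue],\qquad\ve=\cL^{-1}\me,\qquad\vc{H}[\vue]=\vue-\ve .
\end{equation}
Then $\vc{H}$ is the orthogonal projection in $L^2(b\,{\rm d}x)$ onto the fields $\vc{w}$ with $\Div(b\vc{w})=0$. Since $b$ is Lipschitz,
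\begin{equation}\label{ae6}
\|\me\|_{W^{1,2}}\le c\|\vue\|_{W^{1,2}},\qquad\iint|\me-J_h\me|^2\le ch^2 .
\end{equation}

\begin{Lemma}\label{Lslow}
We have $\vc{H}[\vue]\to\vc{U}$ strongly, and $\ve\to0$ weakly, in $L^2((0,T)\times\Omega)$.
\end{Lemma}

\bProof Let $\varphi=\xi/b$, with $\xi=\xi(x)$ smooth and solenoidal. Then $\langle\Ee,b\varphi\rangle=0$. By (\ref{ae3}), (\ref{ae4}), the functions $t\mapsto\int_\Omega\vre\vue\cdot\varphi$ are bounded in $W^{1,2}(0,T)$. In view of (\ref{ub3}),
\[
\int_\Omega b\,\vc{H}[\vue]\cdot\varphi=\int_\Omega b\vue\cdot\varphi\to\int_\Omega b\vc{U}\cdot\varphi\quad\mbox{in}\ L^2(0,T).
\]
Such $\varphi$ are dense in the range of $\vc{H}$. As $\vc{H}:W^{1,2}\to L^2$ is compact, (\ref{ub2}) gives the strong convergence. The assertion on $\ve$ then follows from (\ref{ub4}).
\qed

\section{Spectral analysis of the plasma operator}\label{sa}

\subsection{Point spectrum}

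Let $\cG_p$ be the closed span of the eigenvectors of $\cL$.

\begin{Lemma}\label{Lpp}
If $\vc{f}\in\cG_p$, then $\vc{f}=0$ a.e. in $\Omega\setminus\cF$, $\cL\vc{f}=b\vc{f}$, and $\cL^{-1}\vc{f}=\vc{f}/b$.
\end{Lemma}

\bProof Let $\cL\Grad\psi=\lambda\Grad\psi$, which means $\Div((b-\lambda)\Grad\psi)=0$. We test this equation with $\psi\,s_\delta(b-\lambda)\in W^{1,2}$, where $s_\delta(z)=\max\{-1,\min\{1,z/\delta\}\}$. We obtain
\[
\int_\Omega(b-\lambda)\,s_\delta(b-\lambda)\,|\Grad\psi|^2\le\int_{\{0<|b-\lambda|<\delta\}}|\psi||\Grad b||\Grad\psi| .
\]
The right-hand side tends to zero as $\delta\to0$, so $(b-\lambda)\Grad\psi=0$ a.e. Thus every eigenvector vanishes outside a plateau, and $\cL^{\pm1}$ acts on it as multiplication by $b^{\pm1}$. These properties are preserved by linear combinations and limits in $L^2$.
\qed

\subsection{Spectral measures and decay of oscillations}

\begin{Proposition}\label{Posc}
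We have
\begin{equation}\label{sa1}
\ve\to0\quad\mbox{in}\ L^2\big((0,T)\times(\Omega\setminus\cF)\big).
\end{equation}
Suppose, moreover, that
\begin{equation}\label{sa2}
\lim_{h\to0}\limsup_{\ep\to0}\iint|\Ee-J_h\Ee|^2=0 .
\end{equation}
Then (\ref{mm4}) holds, and
\begin{equation}\label{sa3}
\iint\theta\,\big(b\,\ve\otimes\ve-\Ee\otimes\Ee\big):\tn{G}\to0
\end{equation}
for all $\theta\in C^1[0,T]$ and $\tn{G}\in L^\infty(\Omega;\mathbb{R}^{3\times3})$.
\end{Proposition}

\bProof We may assume $\theta\ge0$, and it is enough to find, in every subsequence, a further subsequence along which the claims hold. Define nonnegative operators on $\cG$ by
\[
\langle A_\ep\varphi,\psi\rangle=\int_0^T\theta\langle\me,\varphi\rangle\langle\me,\psi\rangle\dt,\qquad
\langle B_\ep\varphi,\psi\rangle=\int_0^T\theta\langle\Ee,\varphi\rangle\langle\Ee,\psi\rangle\dt .
\]
Their traces are bounded. We may therefore assume that there are nonnegative trace class operators $A$, $B$ such that
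\begin{equation}\label{sa4}
{\rm Tr}(KA_\ep)\to{\rm Tr}(KA),\qquad{\rm Tr}(KB_\ep)\to{\rm Tr}(KB)
\end{equation}
for all compact $K$.

In fact, the first relation holds for all \emph{bounded} $K$. Indeed, $J_hKJ_h$ is compact, ${\rm Tr}(J_hKJ_hA)\to{\rm Tr}(KA)$ as $h\to0$, and, by (\ref{ae6}),
\[
\big|{\rm Tr}\big((K-J_hKJ_h)A_\ep\big)\big|=\Big|\int_0^T\theta\Big(\langle K\me,\me\rangle-\langle KJ_h\me,J_h\me\rangle\Big)\dt\Big|\le c\,h\|K\| .
\]
Under hypothesis (\ref{sa2}), the same argument extends the second relation in (\ref{sa4}) to all bounded $K$.

Next, let $\varphi,\psi\in\cG$ be smooth. By (\ref{ae2}), (\ref{ae3}),
\begin{multline}\label{sa5}
\ep\frac{\rm d}{{\rm d}t}\Big(\langle\Ee,\psi\rangle\int_\Omega\vre\vue\cdot\varphi\Big)\\
=\langle\Ee,\cL\varphi\rangle\langle\Ee,\psi\rangle-\int_\Omega\vre\vue\cdot\varphi\int_\Omega\vre\vue\cdot\psi+\ep R_\ep[\varphi]\langle\Ee,\psi\rangle .
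\end{multline}
We multiply by $\theta$ and integrate in time. The left-hand side and the last term contribute $O(\ep)$. By (\ref{ub3}), $\int_\Omega\vre\vue\cdot\varphi-\langle\me,\varphi\rangle\to0$ in $L^2(0,T)$, and similarly for $\psi$. Hence $A=B\cL$. All three operators are self-adjoint, so
\begin{equation}\label{sa6}
A=B\cL=\cL B .
\end{equation}

Write $B=\sum_j\beta_j\langle\cdot,\vc{f}_j\rangle\vc{f}_j$, with $\beta_j>0$ summable and $\vc{f}_j$ orthonormal. By (\ref{sa6}), $B$ commutes with the wave propagator $\exp({\rm i}s\sqrt\cL)$ on the complexification of $\cG$. Consequently, for any $\varphi\in\cG$ and $\tau>0$,
\[
\langle B\varphi,\varphi\rangle=\sum_j\beta_j\,\frac1{2\tau}\int_{-\tau}^{\tau}\Big|\int\exp({\rm i}s\lambda)\,{\rm d}\mu_{\varphi,j}(\lambda)\Big|^2{\rm d}s,
\]
where $\mu_{\varphi,j}$ is the spectral measure of $\sqrt\cL$ associated with the pair $\varphi$, $\vc{f}_j$. By Wiener's theorem \cite[Theorem XI.114]{RS}, the $j$-th mean value tends to $\sum_\lambda|\mu_{\varphi,j}(\{\lambda\})|^2$ as $\tau\to\infty$. It is also bounded by $\|\varphi\|_2^2$. If $\varphi\perp\cG_p$, these measures have no atoms, and we get $\langle B\varphi,\varphi\rangle=0$. Thus
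\begin{equation}\label{sa7}
\vc{f}_j\in\cG_p\quad\mbox{for all}\ j .
\end{equation}

Finally, define the bounded operator $K_{\tn{G}}$ on $\cG$ by $\langle K_{\tn{G}}\vc{f},\vc{g}\rangle=\int_\Omega(\vc{f}\otimes\vc{g}):\tn{G}$. Using (\ref{ae5}), (\ref{sa6}), (\ref{sa7}), and Lemma \ref{Lpp}, we find
\begin{align*}
\iint\theta\,b\,(\ve\otimes\ve):\tn{G}&={\rm Tr}\big(\cL^{-1}K_{b\tn{G}}\cL^{-1}A_\ep\big)\\
&\to{\rm Tr}\big(\cL^{-1}K_{b\tn{G}}B\big)=\sum_j\beta_j\int_\Omega(\vc{f}_j\otimes\vc{f}_j):\tn{G}.
\end{align*}
If (\ref{sa2}) holds, then $\iint\theta\,(\Ee\otimes\Ee):\tn{G}={\rm Tr}(K_{\tn{G}}B_\ep)$ has the same limit, which proves (\ref{sa3}). For $\theta\equiv1$ and $\tn{G}=1_{\Omega\setminus\cF}\tn{I}$, this limit vanishes by Lemma \ref{Lpp}. This proves (\ref{sa1}) and (\ref{mm4}).
\qed

Lemma \ref{Lslow} and (\ref{sa1}) give (\ref{mm1}). Part (i) of Theorem \ref{T} is proved.

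\section{Estimates at the Debye scale}\label{de}

The purpose of this section is to verify (\ref{mm3}) and (\ref{sa2}). We assume (\ref{mm2}) and (\ref{mm5}) throughout. Then $W_\ep$ is bounded in $W^{2,q}$ and is $O(\ep)$ in $W^{1,2}$, uniformly in $t$. Since $q>3$, interpolation and (\ref{ub2}) yield
\begin{equation}\label{de1}
\sup_{t\in[0,T]}\|W_\ep\|_{W^{1,\infty}}\to0,\qquad\|\vre\vue\|_{L^2((0,T)\times\Omega)}\le c .
\end{equation}
The symbol $o(1)$ refers to $\ep\to0$ with $h$ fixed.

\subsection{Effective viscous flux}

\begin{Lemma}\label{Lflux}
We have
\[
\limsup_{\ep\to0}\iint\Big(\vre|\Ee-J_h\Ee|^2+\big(p(\vre)-p(b)\big)(\vre-b)\Big)\le c\,h .
\]
\end{Lemma}

\bProof Let $Z$ be convolution in $x$ with a smooth even kernel. The field $\varphi=Z\Grad W_\ep$ is admissible in (\ref{m3}), and $\partial_t\varphi=-Z\vc{Q}[\vre\vue]$ by (\ref{i1}). With $\nu=\frac43\mu+\eta$, we get
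\begin{multline}\label{de2}
\iint\Big(\vre\Ee\cdot Z\Ee+p(\vre)Z\se\Big)=\Big[\int_\Omega\vre\vue\cdot Z\Grad W_\ep\Big]_{t=0}^{t=T}+\nu\iint\Div\vue\,Z\se\\
+\iint\vre\vue\cdot\Big(Z\vc{Q}[\vre\vue]-(\vue\cdot\Grad)Z\Grad W_\ep\Big).
\end{multline}

{\it Step 1: all frequencies.} Fix $\ep$, take $Z=J_\delta$, and let $\delta\to0$. Fatou's lemma applies to $p(\vre)J_\delta\vre\ge0$. All the other terms converge, because $\vre,\Grad^2W_\ep\in L^\infty(0,T;L^3)$, $\vue\in L^2(0,T;L^6)$, and $\Ee\in L^\infty$. Thus (\ref{de2}) holds for $Z={\rm Id}$, with ``$\le$'' in place of ``$=$''. We examine the three terms on its right-hand side as $\ep\to0$.

The first one tends to zero by (\ref{ub1}), (\ref{de1}).

For the second one, convexity and (\ref{ub3}) give
\[
\int_\Omega\vre\log\vre\,(T)\ge\int_\Omega b\log b+\int_\Omega(1+\log b)\,\se(T)\ge\int_\Omega b\log b-c\,\ep,
\]
whereas $\int_\Omega\vr_{0,\ep}\log\vr_{0,\ep}\to\int_\Omega b\log b$ by (\ref{mm2}), (\ref{ub1}). Hence (\ref{m5}) implies $\limsup\iint\vre\Div\vue\le0$. Moreover,
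\[
\iint b\,\Div\vue\to\iint b\,\Div\vc{U}=-\iint b\vc{U}\cdot\Grad\log b=0 .
\]
Consequently, $\limsup\iint\se\Div\vue\le0$.

For the third one, we use the identity
\[
\Delta(\vu\cdot\Grad W)=\Div(\vu\Delta W)+\Div\Big(\big(\Grad\vu+\Grad^t\vu-\Div\vu\,\tn{I}\big)\Grad W\Big),
\]
valid for smooth functions and, by density, for $\vu\in W^{1,2}$, $W\in W^{2,q}$. Applying $\Grad\Delta^{-1}$ to it, we obtain
\[
\big\|\vc{Q}[\se\vue]-(\vue\cdot\Grad)\Grad W_\ep\big\|_2\le c\|\Grad\vue\|_2\|\Grad W_\ep\|_\infty .
\]
By (\ref{de1}), the third term therefore equals
\[
\iint\vre\vue\cdot\me+o(1)=\iint|\me|^2-\iint\Grad W_\ep\cdot\Grad(\vue\cdot\me)+o(1)=\iint|\me|^2+o(1).
\]

Finally, $\iint p(b)\se\to0$ by (\ref{ub3}). Altogether,
\begin{equation}\label{de3}
\iint\Big(\vre|\Ee|^2+\big(p(\vre)-p(b)\big)\se\Big)\le\iint|\me|^2+o(1).
\end{equation}

{\it Step 2: low frequencies.} Now take $Z=J_h$ or $Z=J_h^2$ in (\ref{de2}). We have $\|ZW_\ep\|_{C^2}\le c_h\ep$, so all terms containing $ZW_\ep$ or $Z\se$ are $o(1)$. In the remaining term on the right, (\ref{ub3}) allows us to replace $\vre\vue$ by $b\vue$, once in each factor. Hence
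\begin{equation}\label{de4}
\iint\vre\Ee\cdot Z\Ee=\iint\me\cdot Z\me+o(1),\qquad Z=J_h,\ J_h^2 .
\end{equation}
Furthermore, by (\ref{ub3}) and (\ref{ae1}),
\[
\iint\Big(\vre|J_h\Ee|^2-\vre\Ee\cdot J_h^2\Ee\Big)=\iint\big(bJ_h\Ee-J_h(b\Ee)\big)\cdot J_h\Ee+o(1)\le c\,h+o(1),
\]
since $b$ is Lipschitz. Combining this with (\ref{de4}), we arrive at
\[
\iint\vre\Big(|J_h\Ee|^2-2\Ee\cdot J_h\Ee\Big)\le\iint\Big(|J_h\me|^2-2\me\cdot J_h\me\Big)+c\,h+o(1).
\]
We add (\ref{de3}) and use (\ref{ae6}) to conclude.
\qed

Both integrands in Lemma \ref{Lflux} are nonnegative, and the second does not depend on $h$. It therefore tends to zero in $L^1$. By (\ref{m1}), for each $\delta>0$ there is $c(\delta)>0$ such that $(p(\vr)-p(b))(\vr-b)\ge c(\delta)|\vr-b|^{\gamma+1}$ whenever $|\vr-b|\ge\delta$. This proves (\ref{mm3}). Together with (\ref{m1}) and (\ref{mm5}), it gives
\begin{equation}\label{de5}
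p(\vre)\to p(b)\ \mbox{in}\ L^1((0,T)\times\Omega),\qquad\int_0^T\|\se\|_3\dt\to0 .
\end{equation}

\subsection{Coercivity of the Coulomb field}

Lemma \ref{Lflux} says nothing about the field in regions of near vacuum. These regions have small measure, but they might carry a fixed amount of electric energy. We rule this out using $\vre\ge0$, which is a one-sided bound on $\Delta W_\ep$.

\begin{Lemma}\label{Lcub}
If $w\in W^{2,3}(\Omega)$ and $\Delta w\ge-M$ for a constant $M>0$, then
\[
\int_\Omega\Delta w\,|\Grad w|^2\ge-\frac23M\int_\Omega|\Grad w|^2 .
\]
\end{Lemma}

The point is that $2/3<1$. In the theory of Wasserstein gradient flows, such estimates are known as Polyak-\L ojasiewicz inequalities for the Coulomb energy, see Boufad\`ene and Vialard \cite{BV} for densities bounded away from zero. We understand that a version allowing vacuum appears in recent work of Chodron de Courcel and Rosenzweig, and we claim no novelty for Lemma \ref{Lcub}. The proof below uses a device of Eiderman, Nazarov, and Volberg \cite{ENV}: minimize over densities, then apply the maximum principle to the first variation.

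\medskip

\bProof We may assume $M=1$. Fix $a\in(2/3,1)$ and $\kappa>0$. On the set of all $\sigma\in L^3(\Omega)$ with $\sigma\ge-1$ and zero mean, consider
\[
I(\sigma)=\int_\Omega\Big(\sigma|\Grad w|^2+a|\Grad w|^2+\frac\kappa3|\sigma|^3\Big),\qquad w=\Delta^{-1}\sigma .
\]
It suffices to show $I\ge0$, and then to let $\kappa\to0$, $a\to2/3$.

We have $I(\sigma)\ge\frac\kappa3\|\sigma\|_3^3-c\|\sigma\|_3^2$, and $\sigma\mapsto\Grad w$ is compact from $L^3$ to $L^r$ for all $r<\infty$. Hence $I$ has a minimizer $\sigma$. The first variation at $\sigma$ is $\Psi+\kappa|\sigma|\sigma$, where
\[
\Psi=|\Grad w|^2-2\Delta^{-1}\Div(\sigma\Grad w)-2aw .
\]
By minimality, there is a constant $\ell$ such that
\begin{equation}\label{de6}
\Psi+\kappa|\sigma|\sigma\ge\ell\ \ \mbox{a.e. in}\ \Omega,\quad\mbox{with equality a.e. on}\ \{\sigma>-1\}.
\end{equation}
When we compute $\Delta\Psi$, the terms containing $\Grad\sigma$ cancel:
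\[
\Delta\Psi=2\big(|\Grad^2w|^2-\sigma^2-a\sigma\big).
\]
This identity holds for smooth $w$, and so, by density, for $w\in W^{2,3}$. In particular, $\Psi\in W^{2,3/2}\subset W^{1,3}$.

Let $g=(\Psi-\ell-\kappa)^+$. By (\ref{de6}), $g=0$ a.e. on $\{\sigma>-1\}$. On $\{\sigma=-1\}$ we have $|\Grad^2w|^2\ge1/3$, whence $\Delta\Psi\ge2(a-2/3)>0$. As $\int_\Omega g\Delta\Psi=-\int_\Omega|\Grad g|^2\le0$, it follows that $g=0$. Thus equality holds in (\ref{de6}) also on $\{\sigma=-1\}$. Multiplying this equality by $\sigma$ and integrating, we get
\[
\int_\Omega\Big(3\sigma|\Grad w|^2+2a|\Grad w|^2+\kappa|\sigma|^3\Big)=0 .
\]
In other words, $3I(\sigma)=a\int_\Omega|\Grad w|^2\ge0$.
\qed

We need a version with a variable background.

\begin{Lemma}\label{Lvar}
There is $\kappa_0>0$, depending only on $b$, such that
\[
\frac{\underline b}8\,\|\Grad w\|_2^2\le\int_\Omega(b+\Delta w)|\Grad w|^2+c\big(\|\Delta w\|_3+\|w\|_{W^{1,\infty}}\big)\|w\|_{W^{1,2}}^2+c\|w\|_2\|w\|_{W^{1,2}}
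\]
for all $w\in W^{2,3}(\Omega)$ with $\|w\|_{W^{1,\infty}}\le\kappa_0$ and $\Delta w\ge-b-\kappa_0$.
\end{Lemma}

\bProof Let $L$ be the Lipschitz constant of $b$, and fix $r<1/2$ with $2Lr\le\underline b/12$. Choose a nonzero smooth $\chi$, $0\le\chi\le1$, supported in $\{|x|<r\}$, such that $\int\chi^2\le\frac98\int\chi^3$. For $y\in\Omega$, set $w_y=\chi(\cdot-y)w$. Then
\[
\Delta w_y\ge-M_y,\qquad M_y=b(y)+Lr+c(\chi)\kappa_0 .
\]
If $c(\chi)\kappa_0\le\underline b/12$, then $M_y\le\frac76b$ on the support of $w_y$. Lemma \ref{Lcub} yields
\[
\int_\Omega\Delta w_y\,|\Grad w_y|^2\ge-\frac79\int_\Omega b\,|\Grad w_y|^2 .
\]
We expand both sides, integrate over $y\in\Omega$, and divide by $\int\chi^3$. With $D=|w|+|\Grad w|$, the result is
\[
\int_\Omega\Delta w\,|\Grad w|^2\ge-\frac78\int_\Omega b\,|\Grad w|^2-c\int_\Omega\Big(|\Delta w||w|D+D^3+|w|D\Big).
\]
The claim follows from H\"older's inequality and the embedding $W^{1,2}\subset L^6$.
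\qed

\subsection{Compactness in space of the electric field}

Fix $h$ and put $w=W_\ep-J_hW_\ep$, so that
\[
\Grad w=\ep(\Ee-J_h\Ee),\qquad b+\Delta w=\vre-J_h\se,\qquad\|J_h\se\|_\infty\le c_h\ep .
\]
By (\ref{de1}), Lemma \ref{Lvar} applies to $w(t,\cdot)$ for all $t$ once $\ep$ is small. Moreover,
\[
\|w\|_{W^{1,2}}\le c\,\ep,\qquad\|w\|_2\le c\,h\ep,\qquad\|\Delta w\|_3\le2\|\se\|_3 .
\]
Dividing by $\ep^2$, integrating in time, and using (\ref{de1}), (\ref{de5}), we obtain
\[
\frac{\underline b}8\iint|\Ee-J_h\Ee|^2\le\iint\vre|\Ee-J_h\Ee|^2+c\,h+o(1).
\]
Together with Lemma \ref{Lflux}, this proves (\ref{sa2}). Proposition \ref{Posc} now yields (\ref{mm4}) and (\ref{sa3}).

\section{The quasineutral limit}\label{co}

\subsection{The limit momentum equation}

By density, it is enough to check (\ref{m8}) for test functions $\theta(t)\varphi(x)$, where $\theta\in C_c^\infty[0,T)$ and $\varphi=\xi/b$, with $\xi$ smooth and solenoidal. For such $\varphi$, (\ref{ae3}) gives
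\begin{equation}\label{co1}
\iint\theta'\vre\vue\cdot\varphi+\int_0^T\theta R_\ep[\varphi]\dt=-\theta(0)\int_\Omega\vr_{0,\ep}\vu_{0,\ep}\cdot\varphi .
\end{equation}
The first term, the viscous term, and the initial term converge to their counterparts in (\ref{m8}). The pressure term tends to zero by (\ref{de5}), because
\[
\int_\Omega p(b)\,\Div\varphi=-\int_\Omega\xi\cdot\Grad P'(b)=0 .
\]

Next, we claim that $\iint\theta\,\se(\vue\otimes\vue):\tn{G}\to0$ for every $\tn{G}\in L^3(\Omega)$. These integrals are bounded by $c\|\tn{G}\|_3$, so we may take $\tn{G}$ smooth. In that case we write $\se=\Div\Grad W_\ep$, integrate by parts, and use (\ref{ub2}), (\ref{de1}). Taking $\tn{G}=\Grad\varphi$ and applying Lemma \ref{Lslow}, we deduce
\begin{multline*}
\iint\theta\big(\vre\vue\otimes\vue-\tn{M}(\Ee)\big):\Grad\varphi=\iint\theta\,b\,(\vc{U}\otimes\vc{U}):\Grad\varphi\\
+\iint\theta\big(b\,\ve\otimes\ve-\Ee\otimes\Ee\big):\Grad\varphi+\frac12\iint\theta\,|\Ee|^2\Div\varphi+o(1).
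\end{multline*}
The second term on the right tends to zero by (\ref{sa3}). So does the third: $\Div\varphi=-\xi\cdot\Grad b/b^2$ vanishes a.e. on $\cF$ by (\ref{m7}), while $\Ee\to0$ outside $\cF$ by (\ref{mm4}). Thus (\ref{co1}) converges to (\ref{m8}), and Theorem \ref{T} is proved.

\subsection{Sharpness}\label{sh}

We first show that the set $\cF$ cannot be omitted from (\ref{mm1}), (\ref{mm4}). Suppose that $b$ equals a constant $\lambda$ on a ball. Let $\vc{f}=\Grad\psi\ne0$, with $\psi$ smooth and supported in that ball, and take $\vr_{0,\ep}=b$, $\vu_{0,\ep}=\vc{f}$. By (\ref{ae2}), (\ref{ae3}), the functions $X=\int_\Omega\vre\vue\cdot\vc{f}$ and $Y=\langle\Ee,\vc{f}\rangle$ satisfy
\[
\frac{\rm d}{{\rm d}t}\big(X^2+\lambda Y^2\big)=2XR_\ep[\vc{f}] .
\]
In view of (\ref{ub1}), (\ref{ae4}), we have $X^2+\lambda Y^2\ge X(0)^2/2$ on an interval $[0,\tau]$ independent of $\ep$. By (\ref{sa5}), $\int_0^\tau(X^2-\lambda Y^2)\dt=O(\ep)$. Hence neither $X$ nor $Y$ tends to zero in $L^2(0,\tau)$. Since $\int_\Omega b\vc{U}\cdot\vc{f}=0$, it follows from (\ref{ub3}) that $\vue$ does not converge strongly on the ball, and $\Ee$ does not tend to zero there. By Theorem \ref{T}(ii), these persistent oscillations nevertheless leave no trace in the limit equation.

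Finally, (\ref{mm2}) is necessary for (\ref{mm3}). Let $\gamma>3$, and suppose that $\|\vr_{0,\ep}-b\|_1$ stays away from zero along a subsequence. By the Csisz\'ar-Kullback inequality and (\ref{ub3}), there is $\delta>0$ such that
\[
\int_\Omega\vr_{0,\ep}\log\vr_{0,\ep}\ge\int_\Omega b\log b+2\delta
\]
for small $\ep$ in this subsequence. The dissipative term in (\ref{m5}) is bounded by $c\sqrt\tau$. Therefore $\int_\Omega\vre\log\vre\ge\int_\Omega b\log b+\delta$ on a time interval independent of $\ep$, which excludes (\ref{mm3}).

\begin{thebibliography}{99}

\bibitem{Bar} E.~M. Barston. Electrostatic oscillations in inhomogeneous cold plasmas. {\it Ann. Physics}, 29:282--303, 1964.

\bibitem{BV} S.~Boufad\`ene and F.-X. Vialard. On the global convergence of Wasserstein gradient flow of the Coulomb discrepancy. Preprint, 2023.

\bibitem{Bre} Y.~Brenier. Convergence of the Vlasov-Poisson system to the incompressible Euler equations. {\it Comm. Partial Differential Equations}, 25:737--754, 2000.

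\bibitem{DL} R.~J. DiPerna and P.-L. Lions. Ordinary differential equations, transport theory and Sobolev spaces. {\it Invent. Math.}, 98:511--547, 1989.

\bibitem{Don} D.~Donatelli. Local and global existence for the coupled Navier-Stokes-Poisson problem. {\it Quart. Appl. Math.}, 61:345--361, 2003.

\bibitem{DM} D.~Donatelli and P.~Marcati. Analysis of oscillations and defect measures for the quasineutral limit in plasma physics. {\it Arch. Ration. Mech. Anal.}, 206:159--188, 2012.

\bibitem{ENV} V.~Eiderman, F.~Nazarov, and A.~Volberg. The $s$-Riesz transform of an $s$-dimensional measure in $\mathbb{R}^2$ is unbounded for $1<s<2$. {\it J. Anal. Math.}, 122:1--23, 2014.

\bibitem{EF} E.~Feireisl. Local decay of acoustic waves in the low Mach number limits on general unbounded domains under slip boundary conditions. {\it Comm. Partial Differential Equations}, 36:1778--1796, 2011.

\bibitem{FKKS} E.~Feireisl, T.~Karper, O.~Kreml, and J.~Stebel. Stability with respect to domain of the low Mach number limit of compressible viscous fluids. {\it Math. Models Methods Appl. Sci.}, 23:2465--2493, 2013.

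\bibitem{FNP} E.~Feireisl, A.~Novotn\'y, and H.~Petzeltov\'a. On the existence of globally defined weak solutions to the Navier-Stokes equations. {\it J. Math. Fluid Mech.}, 3:358--392, 2001.

\bibitem{Gre} E.~Grenier. Oscillations in quasineutral plasmas. {\it Comm. Partial Differential Equations}, 21:363--394, 1996.

\bibitem{JLL} Q.~Ju, F.~Li, and H.~Li. The quasineutral limit of compressible Navier-Stokes-Poisson system with heat conductivity and general initial data. {\it J. Differential Equations}, 247:203--224, 2009.

\bibitem{JLW} Q.~Ju, F.~Li, and S.~Wang. Convergence of the Navier-Stokes-Poisson system to the incompressible Navier-Stokes equations. {\it J. Math. Phys.}, 49:073515, 2008.

\bibitem{Lio} P.-L. Lions. {\it Mathematical topics in fluid mechanics, Vol.~2: Compressible models}. Oxford University Press, 1998.

\bibitem{Mas} N.~Masmoudi. Rigorous derivation of the anelastic approximation. {\it J. Math. Pures Appl.}, 88:230--240, 2007.

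\bibitem{MS} G.~M\'etivier and S.~Schochet. The incompressible limit of the non-isentropic Euler equations. {\it Arch. Ration. Mech. Anal.}, 158:61--90, 2001.

\bibitem{PW} Y.-J. Peng and Y.-G. Wang. Convergence of compressible Euler-Poisson equations to incompressible type Euler equations. {\it Asymptot. Anal.}, 41:141--160, 2005.

\bibitem{RS} M.~Reed and B.~Simon. {\it Methods of modern mathematical physics III: Scattering theory}. Academic Press, 1979.

\bibitem{WJ} S.~Wang and S.~Jiang. The convergence of the Navier-Stokes-Poisson system to the incompressible Euler equations. {\it Comm. Partial Differential Equations}, 31:571--591, 2006.

\end{thebibliography}

\end{document}
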